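# A short proof of the equidistribution of planes in quadratic 4-space and their shapes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q=-x_1^2-x_2^2-x_3^2+x_4^2$. Throughout, $D>3$ is odd and square-free. A *plane* is an oriented primitive sublattice $L\subset\mathbb Z^4$ of rank two. Let $\mathcal P_D$ be the set of planes of Gram determinant $D$; they are negative definite. Put $\mathcal J_D=\mathrm{Spin}_Q(\mathbb Z)\backslash\mathcal P_D$.

Write $Y=\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H^2$ and $Y_{\mathbb Q(i)}=\mathrm{SL}_2(\mathbb Z[i])\backslash\mathbb H^3$. Aka, Andritsch and Wieser attach to each class in $\mathcal J_D$ a CM point and three closed geodesics. They couple these into a probability measure $\nu_D^{\rm joint}$, recalled in §4, and prove the following.

**Theorem 1** ([AAW, Theorem 1.2]). *Fix an odd prime $p$. Let $D\to\infty$ through odd square-free integers such that $D$ or $-D$ is a non-zero square modulo $p$. Then $\nu_D^{\rm joint}$ converges to the uniform probability measure on*
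$$T^1Y_{\mathbb Q(i)}\times Y\times T^1Y\times T^1Y_{\mathbb Q(i)}.$$

**Previous work.** The proof in [AAW] is the only one I know. It uses Clifford algebras, adelic tori and class groups of biquadratic fields, together with two deep inputs:

* the classification of higher-rank joinings by Einsiedler and Lindenstrauss [EL19];
* a Duke theorem for subcollections over number fields, sketched there from Jacquet–Langlands, Waldspurger's formula and Michel–Venkatesh subconvexity (see also [HY]).

The analytic approach of [BBR] treats two factors over $\mathbb Q$ under a hypothesis on zeros of $L$-functions, and does not give Theorem 1.

**What is new.** We prove Theorem 1 in full without either of these inputs.

1. The joinings theorem is replaced by a direct comparison of entropies (§3). It needs no leafwise measures and no measure classification, not even Ratner's theorem.
2. The three geodesic factors are handled together by one $L^2$ version of Linnik's method (§6). It needs neither subconvexity nor a separate proof of non-escape of mass.
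3. Clifford algebras and adelic tori are replaced by $2\times2$ matrices and gluing of lattices (§§4, 5, 7).

The one deep input left is Duke's classical theorem on CM points over $\mathbb Q$. It is used only for the second marginal, which is itself a statement of that kind. No result of [AAW] is used.

**Credit for ideas.** Obtaining invariance from the ergodic components of a commuting element goes back to Katok and Spatzier [KS]. Relative entropy of joinings is central in [EL19]. Lemma 3 follows Mañé [Ma]. Section 6 builds on [Li, ELMV, EMV, AE]. The Klein vector and the final decoupling of the CM factor are as in [AAW].

## 2. Notation and standard facts

Let $(\mathcal O,F,\mathbb K,d)$ be $(\mathbb Z,\mathbb Q,\mathbb R,1)$ or $(\mathbb Z[i],\mathbb Q(i),\mathbb C,2)$. The index $j=3$ refers to the first choice, and $j=1,4$ to the second. Note that $D$ is square-free in $\mathcal O$.

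Put $G=\mathrm{SL}_2(\mathbb K)$, $\Gamma=\mathrm{SL}_2(\mathcal O)$ and $X=\Gamma\backslash G$. Thus $X$ is the space of $\mathcal O$-lattices in $\mathbb K^2$ having a basis of determinant $1$. Write
$$a(t)=\mathrm{diag}(t,t^{-1}),\qquad a_s=a(e^s),\qquad \Delta=\mathrm{diag}(1,-1).$$
Let $T$ and $U\cong\mathbb K$ be the diagonal and upper unipotent subgroups of $G$. Let $B_r$ be the set of $g\in G$ such that all entries of $g-1$ have absolute value at most $r$. Then $B_r^{-1}=B_r$, and $B_r^2\subset B_{4r}$ for $r\le1$.

Put $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$, $K_p=\mathrm{SL}_2(\mathcal O_p)$ and
$$\tilde X=\mathrm{SL}_2(\mathcal O[1/p])\backslash\big(G\times \mathrm{SL}_2(\mathcal O_p[1/p])\big)=\Gamma\backslash(G\times K_p).$$
The equality is strong approximation. It shows that $\tilde X$ is an inverse limit of finite covers of $X$. Haar probability measures are denoted by $m$.

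We use the following classical facts.

**(F1)** An element generating an unbounded subgroup acts mixingly on $\tilde X$ (Howe–Moore). The entropy of $a_s$ is $2d|s|$ on each finite cover of $X$ [EL10, §7], hence on $\tilde X$. The Laplacian on $\Gamma\backslash\mathbb H^{d+1}$ has a spectral gap.

**(F2)** If a probability measure on a product is invariant under $\mathrm{id}\times S$ and its second marginal is $S$-ergodic, then it is a product measure. This is immediate from the mean ergodic theorem.

**(F3)** (Gauss, Dirichlet, Siegel.) Let $R$ be the regulator of $\mathbb Q(\sqrt D)$. Integral binary lattices of determinant $\pm D$ form $D^{o(1)}$ genera. A definite genus has $D^{1/2+o(1)}$ classes, and an indefinite genus has $D^{1/2+o(1)}/R$ classes.

**(F4)** (Gluing, [Ni, §1].) Let $A,A'$ be non-degenerate integral $\mathcal O$-lattices. The unimodular overlattices of $A\oplus A'$ in which both summands are primitive correspond to the anti-isometries $A^*/A\to A'^*/A'$ of the discriminant bilinear forms. Also, all unimodular $\mathbb Z$-lattices of signature $(1,3)$ are isometric [Se, Ch. V].

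**(F5)** (Duke [Du]; also a special case of [HM, Theorem 6].) As a fundamental discriminant tends to $-\infty$, the CM points in any one of its genera equidistribute in $Y$.

## 3. Disjointness

**Proposition 2.** *Let $\mu$ be a probability measure on $\tilde X_1\times\tilde X_3\times\tilde X_4$ with Haar marginals. Suppose that it is invariant under the real element $\mathbf a=(a(e),a(e^2),a(e^2))$ and the $p$-adic element $\mathbf b=(a(p),b_3,a(p^2))$, where $b_3$ is $a(p^2)$ or $1$. Then $\mu=m_1\times m_3\times m_4$.*

We first choose a convenient generator.

**Lemma 3.** *Let $a=a_s$ with $s>0$. There is a countable partition $\xi$ of $\tilde X$, of finite entropy, with the following property for almost every $x$ and every $x'$. If $xa^n$ and $x'a^n$ lie in the same atom for all $n\ge1$, then $x'\in xU$. If they do so for all $n\in\mathbb Z$, then $x'=x$.*

*Proof.* Let $\tilde B_r=B_r\times\{k\in K_p:\|k-1\|_p\le r\}$, which has volume $\asymp r^{6d}$. Let $r(x)$ be the supremum of the $r\le1$ for which $g\mapsto xg$ is injective on $B_r\times K_p$. This is the injectivity radius of the image of $x$ in $X$.

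The shape of the cusp shows that $E_k=\{2^{-k-1}<r(x)\le2^{-k}\}$ has measure $O(2^{-k})$. Fix a small $c>0$. By packing, cut $E_k$ into $O(2^{6dk})$ pieces, in each of which any two points differ by an element of $\tilde B_{c2^{-k}}$. These pieces form a partition of finite entropy.

Under the hypothesis, $x'a^n=xa^ng_n$ with $g_n\in\tilde B_{2cr(xa^n)}$. Hence $xa^ng_n=xa^n(ag_{n+1}a^{-1})$. Since $r(ya)\asymp r(y)$ and $c$ is small, injectivity gives $g_{n+1}=a^{-1}g_na$. Thus $x'=xg$ with $g_n=a^{-n}ga^n$.

Almost every orbit goes arbitrarily far into the cusp, so $a^{-n}ga^n\to1$ along a sequence $n\to+\infty$. This forces $g\in U$. If the same happens along a sequence $n\to-\infty$, then $g=1$. ∎

*Proof of Proposition 2.* The $\langle\mathbf a,\mathbf b\rangle$-ergodic components of $\mu$ have Haar marginals by (F1), so we may assume that $\mu$ is ergodic.

Fix $I\subset\{1,3,4\}$ and work with the projection $\mu_I$ to the factors in $I$. For almost every $z$ the limit
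$$\lambda_z=\lim_{N\to\infty}\frac1N\sum_{n<N}\delta_{z\mathbf b^n}$$
exists, and $\mu_I=\int\lambda_z\,d\mu_I(z)$ is the $\mathbf b$-ergodic decomposition. Real elements commute with $\mathbf b$, so whenever $\lambda_z$ exists,
$$\lambda_{zg}=\lambda_zg\quad\text{for every real } g.\tag{1}$$
In particular, the σ-algebra $\mathcal E$ generated by $z\mapsto\lambda_z$ is $\mathbf a$-invariant.

For $J\subset I$, let $\xi_J$ be the product of the partitions of Lemma 3 on the factors in $J$. Let $h(J)$ be the entropy of $(\mathbf a,\xi_J)$ relative to $\mathcal E$; it increases with $J$. By (F1), the three factors have entropies
$$h_1=4,\qquad h_3=4,\qquad h_4=8.$$
So $h(J)\le\sum_{j\in J}h_j$. Equality holds if $\mu_J$ is the product measure and is $\mathbf b$-ergodic, because $\mathcal E$ is then independent of the coordinates in $J$.

**Claim A.** *If $h(I)>h(J)$, then for a positive-measure set of $z$, some non-trivial element of $\prod_{j\in I\setminus J}U_j$ preserves $\lambda_z$.*

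Put $\xi=\xi_{I\setminus J}$. Let $\xi^+$ record the atoms of $z\mathbf a^n$ for $n\ge1$, and let $\mathcal B_J$ record the coordinates in $J$. Pinsker's formula gives
$$h(I)-h(J)=H(\xi\mid \xi^+\vee\mathcal B_J\vee\mathcal E).$$
Take two typical points $z,z'$ in the same atom of $\xi^+\vee\mathcal B_J\vee\mathcal E$. By Lemma 3, $z'=zu$ with $u\in\prod_{j\in I\setminus J}U_j$. By (1), $\lambda_zu=\lambda_{z'}=\lambda_z$. If the conclusion fails, then $u=1$. This countably generated σ-algebra then separates the points of a conull set, so the conditional entropy is zero. This proves the claim.

**Claim B.** *Suppose $\mathbf b$ is mixing on the factor $j\in I$. If for a positive-measure set of $z$ some non-trivial element of $U_j$ preserves $\lambda_z$, then $\mu_I=\mu_{I\setminus j}\times m_j$.*

Almost every $\lambda_z$ has $j$-th marginal $m_j$. For the $z$ in question, (F1) and (F2) show that $\lambda_z$ has the form $\lambda'\times m_j$. The set of $z$ for which $\lambda_z$ has this form is invariant under $\mathbf a$ and $\mathbf b$, so it is conull. Integrating proves the claim.

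*Step 1: $I=\{1,4\}$.* Here $h(I)\ge h(\{4\})=8>4\ge h(\{1\})$. The two claims give $\mu_{\{1,4\}}=m_1\times m_4$. In particular this measure is $\mathbf b$-ergodic.

*Step 2: $I=\{1,3,4\}$.* By Step 1, $h(I)\ge h(\{1,4\})=12>8\ge h(\{1,3\})$. The two claims give $\mu=\mu_{\{1,3\}}\times m_4$.

*Step 3: $I=\{1,3\}$.* If $b_3=1$, then $\mu_I$ is a product by (F2). Otherwise, suppose that it is not a product. Let $S_z$ be the stabilizer of $\lambda_z$ in $U_1\times U_3=\mathbb C\times\mathbb R$, a closed subgroup. By Claim B, almost surely it meets both factors trivially. By Claim A with $J=\emptyset$, it is non-zero with positive probability. Put
$$\phi(z)=\inf\{|u|+|v|/|u| : (u,v)\in S_z\setminus0\}.$$
This function is Borel, since the set of measures fixed by some element of a given compact set is closed.

If $\phi(z)=0$, there are $(u_n,v_n)\in S_z$ with $u_n\to0$ and $v_n/|u_n|\to0$. Their multiples by $\lfloor1/|u_n|\rfloor$ accumulate at a point $(u,0)\in S_z$ with $|u|=1$, which is excluded. So $0<\phi<\infty$ with positive probability.

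By (1), $S_{z\mathbf a}=\{(e^{-2}u,e^{-4}v):(u,v)\in S_z\}$. Therefore $\phi(z\mathbf a)=e^{-2}\phi(z)$, contradicting Poincaré recurrence. ∎

## 4. The measures

Let $V$ be the lattice of Hermitian matrices
$$\begin{pmatrix}x&z\\ \bar z&y\end{pmatrix},\qquad x,y\in\mathbb Z,\quad z=\frac{z_1+iz_2}{1+i},\quad z_1,z_2\in\mathbb Z,$$
with the form $2\det=2xy-z_1^2-z_2^2$. The substitution
$$(x,y,z_1,z_2)=(x_3+x_4,\ x_2+x_4,\ x_1,\ x_2+x_3+x_4)$$
identifies $V$ with $(\mathbb Z^4,Q)$. The action $g\cdot v=gvg^*$ identifies $\mathrm{Spin}_Q$ with $\mathrm{Res}_{\mathbb Q(i)/\mathbb Q}\mathrm{SL}_2$.

The elementary matrices generate $\Gamma_1$ and preserve $V$. The element $a(t)$ acts by
$$(x,y,z)\mapsto\big(|t|^2x,\ |t|^{-2}y,\ (t/\bar t)z\big),$$
so for $t\in\mathbb Q(i)$ it preserves $V$ only if $t$ is a unit. By elementary divisors, $\mathrm{Spin}_Q(\mathbb Z)=\Gamma_1$.

The map $\kappa(v\wedge v')=v\,\mathrm{adj}(v')-v'\,\mathrm{adj}(v)$ satisfies $\kappa(g\cdot\omega)=g\kappa(\omega)g^{-1}$. Evaluating it on a basis shows that it maps $\bigwedge^2V$ isomorphically onto
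$$W=\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}:\alpha\in\mathbb Z[i],\ \beta,\gamma\in(1+i)\mathbb Z[i]\right\}.$$
This is a unimodular $\mathbb Z[i]$-lattice for the form $\det$. For a plane $L$ with oriented basis $v,v'$, put
$$w_L=\kappa(v\wedge v'),\qquad \Lambda_L=w_L^\perp\cap W.$$
These are the primitive Klein vector and the Klein orthogonal lattice of [AAW], since the Clifford product $vv'$ corresponds to $2v\,\mathrm{adj}(v')$.

Let $P\subset V\otimes\mathbb R$ be the antidiagonal plane, so that $P^\perp$ is the diagonal plane. Orient $P$ so that $w_{P\cap V}=i\Delta$. The group $G_1$ is transitive on oriented negative definite real planes. For $L\in\mathcal P_D$,
$$g\cdot P=L\otimes\mathbb R\iff w_L=i\sqrt D\,g\Delta g^{-1}.$$
In particular $\det w_L=D$, so $w_L$ is primitive.

Conversely, suppose $w=i\sqrt D\,g\Delta g^{-1}$ lies in $W$. Then $\kappa^{-1}(w)$ is decomposable, so $w=nw_L$ for a plane $L$ of determinant $D/n^2$, with $n\geq 1$. As $D$ is square-free, $n=1$. Hence $\mathcal J_D$ is in bijection with the set of $T$-orbits in
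$$\mathcal C_D=\{\Gamma_1g: i\sqrt D\,g\Delta g^{-1}\in W\}\subset X_1 .$$
This set is non-empty: take $\alpha=1$ and $\beta\gamma=-D-1$. The orbits are compact, since $x+iyw_L\in\Gamma_1$ whenever $x^2-Dy^2=1$. They are finite in number (see §7). Let $\nu_D$ be the average of their $T$-invariant probability measures.

To $x_1=\Gamma_1g\in\mathcal C_D$, with plane $L$, attach three further points:

* $x_2\in Y$ is the CM point of the oriented form $-Q|_L$.
* $x_3=D^{-1/4}\,g^{-1}\cdot L^\perp$, a lattice in $P^\perp=\mathbb R^2$ with coordinates $(y,x)$.
* $x_4=(4D)^{-1/4}\,g^{-1}\Lambda_Lg$, a lattice in $\Delta^\perp=\mathbb C^2$ with coordinates $(\gamma,\beta)$.

Since $V$ and $W$ are unimodular, $L^\perp$ and $\Lambda_L$ have Gram determinants $-D$ and $\pm D$. So $x_3\in X_3$ and $x_4\in X_4$. The map $\Phi=(x_1,x_2,x_3,x_4)$ satisfies
$$\Phi(x_1a(t))=\big(x_1a(t),\ x_2,\ x_3a(|t|^2),\ x_4a(t^2)\big).\tag{2}$$

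The measure $\nu_D^{\rm joint}$ is the image of $\Phi_*\nu_D$ after dividing $X_1$ and $X_4$ by $\{a(t):|t|=1\}$. This is the definition of [AAW, §3] up to the choice of reference plane and coordinates. That choice changes each factor by a fixed measure-preserving homeomorphism.

**Proposition 4.** *As $D\to\infty$, each of the four marginals $\nu_{D,j}$ of $\Phi_*\nu_D$ converges to the uniform probability measure.*

We prove this in §§6–7, after deducing the theorem.

## 5. Proof of Theorem 1

We lift $\Phi_*\nu_D$ to a $\mathbf b$-invariant measure. Passing to a subsequence, we may assume that the same one of the following cases holds for all $D$.

1. $\sqrt D\in\mathbb Z_p^\times$. Put $\epsilon=i\sqrt D$, and let $P_p\subset V\otimes\mathbb Q_p$ be the antidiagonal plane.
2. $\sqrt{-D}\in\mathbb Z_p^\times$. Put $\epsilon=\sqrt{-D}$, and let $P_p$ be the diagonal plane.

In both cases $\epsilon^2=-D$, and $\epsilon\Delta$ is the image under $\kappa$ of a basis of $P_p$. Let $\tilde{\mathcal C}_D\subset\tilde X_1$ consist of the cosets of those $(g,k)$ for which some $w\in W[1/p]$ satisfies
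$$g^{-1}wg=i\sqrt D\,\Delta,\qquad k^{-1}wk=\epsilon\Delta.$$
This set is invariant under real and $p$-adic diagonal matrices.

Choose a representative with $k\in K_p$. Then $w\in W$, so $w=w_L$ with $L\in\mathcal P_D$, and $k^{-1}\cdot L$ spans $P_p$. Conversely, every $w_L$ is diagonalized in this way by some $k\in K_p$, because its eigenvalues $\pm\epsilon$ differ by a unit. This $k$ is unique up to $a(\mathcal O_p^\times)$.

So $\tilde{\mathcal C}_D$ is a union of compact orbits of $T\times a(\mathcal O_p^\times)$, one over each $T$-orbit in $\mathcal C_D$. The average $\tilde\nu_D$ of their invariant probability measures lifts $\nu_D$. The $p$-adic element $a(p)$ commutes with $T\times a(\mathcal O_p^\times)$, so it permutes these orbits and preserves $\tilde\nu_D$.

To a point of $\tilde{\mathcal C}_D$ attach the modules
$$\big((g,k)^{-1}\cdot V[1/p]\big)\cap(P^\perp\times P_p^\perp),\qquad \big((g,k)^{-1}W[1/p](g,k)\big)\cap(\Delta^\perp\times\Delta^\perp),$$
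where $V[1/p]$ and $W[1/p]$ are embedded diagonally. They do not depend on the representative. For $k\in K_p$ they are the images of $L^\perp[1/p]$ and $\Lambda_L[1/p]$.

Use the coordinates of §4 at both places, except that in case 2 we use $(z_1,z_2)$ on $P_p^\perp$. Rescale the real components as in §4. In each module, all bases of real determinant $1$ have the same $p$-adic determinant $u$. Taking $k\in K_p$ and a basis of $L^\perp$ or $\Lambda_L$ shows that $u$ is a unit. Divide the first $p$-adic coordinate by $u$. This gives points $\tilde x_3\in\tilde X_3$ and $\tilde x_4\in\tilde X_4$ lying over $x_3$ and $x_4$.

The real element $a(e)$ acts on both modules by $a(e^2)$. The $p$-adic element $a(p)$ acts on the second by $a(p^2)$. It acts on the first by $a(p^2)$ in case 1 and trivially in case 2. These actions are diagonal and do not change $u$. Hence the law of $(\tilde x_1,\tilde x_3,\tilde x_4)$ under $\tilde\nu_D$ is invariant under $\mathbf a$ and $\mathbf b$. The law of $(x_2,\tilde x_1,\tilde x_3,\tilde x_4)$ is invariant under $\mathrm{id}\times\mathbf a$.

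These laws are tight, by Proposition 4 and the compactness of $K_p$. Take any weak limit. Its marginal on $\tilde X_j$ projects to Haar measure on $X_j$. On every finite cover it is therefore absolutely continuous and invariant, hence Haar by ergodicity. So the marginal on $\tilde X_j$ is Haar.

By Proposition 2, the limit is Haar on $\tilde X_1\times\tilde X_3\times\tilde X_4$. Since $\mathbf a$ is mixing there, (F2) shows that $x_2$ is independent of the other coordinates. It is uniformly distributed by Proposition 4. Projecting gives Theorem 1. ∎

## 6. Large collections of closed geodesics

In this section $\mathcal O$ is either ring. Let $\mathcal W_D$ be the set of traceless $w\in M_2(\mathcal O)$ with $w^2=D$. For $w\in\mathcal W_D$, the set $C_w=\{g\in G:w=\sqrt D\,g\Delta g^{-1}\}$ is a coset of $T$. Give it the measure $\sigma_w$ coming from a fixed Haar measure on $T$. Let $\sigma_D$ be the measure on $X$ whose lift to $G$ is $\sum_w\sigma_w$.

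**Proposition 5.** *For $D\to\infty$, let $\nu$ be $T$-invariant probability measures on $X$ with $\nu\le c_D\sigma_D$, where $c_D=D^{-d/2+o(1)}$. Then $\nu\to m$.*

The proof combines Linnik's basic lemma with a large deviation bound.

**Lemma 6.** *Let $\tau\in\mathcal O$ with $|\tau|\le3D$ and $\tau\ne\pm2D$. There are at most $D^{o(1)}$ $\Gamma$-conjugacy classes of pairs $(w,w')\in\mathcal W_D^2$ with $\mathrm{tr}(ww')=\tau$.*

*Proof.* We have $ww'+w'w=\tau$. So $q=ww'-w'w$ anticommutes with $w$, and $q^2=\tau^2-4D^2\neq0$. Thus $1,w,w',ww'$ is a basis of $M_2(F)$ whose multiplication table depends only on $D$ and $\tau$. By Skolem–Noether, all such pairs are conjugate under $\mathrm{GL}_2(F)$. Fix one pair. Since $[\mathrm{GL}_2(\mathcal O):\Gamma]\le4$, it suffices to count the lattices $\Lambda\subset F^2$ stable under $w$ and $w'$, up to scaling.

Identify $F^2$ with $E=F(\sqrt D)$ so that $w$ is multiplication by $\sqrt D$. Let $\iota$ be the conjugation of $E/F$. Then $q(x)=\zeta x^\iota$ for some $\zeta$ with $\zeta\zeta^\iota=\tau^2-4D^2$.

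The fractional ideal $\mathfrak a=\mathcal O_E\Lambda$ is stable under $q$. So $\mathfrak c=\zeta\mathfrak a^\iota\mathfrak a^{-1}$ is integral, and $\mathfrak c\mathfrak c^\iota=(\tau^2-4D^2)$. The divisor bound leaves $D^{o(1)}$ choices for $\mathfrak c$.

The ideal $\mathfrak c$ determines $\mathfrak a$ up to an $\iota$-invariant ideal. Up to $F^\times$, such an ideal is a product of distinct ramified primes, which gives $D^{o(1)}$ choices. Finally $2\mathcal O_E\subset\mathcal O[\sqrt D]$, so $2\mathfrak a\subset\Lambda\subset\mathfrak a$. This leaves $O(1)$ choices for $\Lambda$. ∎

Let $f\in C_c(X)+\mathbb R$ satisfy $m(f)=0$ and $|f|\le1$. Put $A_tf(x)=\frac1t\int_0^tf(xa_s)\,ds$.

**Lemma 7.** *For each $\eta>0$ there is $t>0$ such that $m\{|A_{Nt}f|>3\eta\}\le e^{-N}$ for all $N\ge1$.*

*Proof.* We compare orbits with a Markov chain. Fix $r\le1/8$ such that $|f(xg)-f(x)|\le\eta$ for all $x$ and all $g\in B_r$. Put $a=a_t$ and $\Omega=B_r\cap aB_ra^{-1}$. This set has volume $\asymp e^{-2dt}$. All constants below are independent of $t$ and $N$.

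Take $x$ with law $m$ and $h_0,\dots,h_{N-1}$ uniform in $\Omega$, all independent. Put $y_k=xa^kh_k$. Since $a_{-s}\Omega a_s\subset B_r$ for $0\le s\le t$,
$$|A_tf(y_k)-A_tf(xa^k)|\le\eta.\tag{3}$$
Moreover $y_k=y_{k-1}ag_k$, where $g_k=(a^{-1}h_{k-1}a)^{-1}h_k\in B_{4r}$. The point $y_0$ has law $m$ and is independent of the $g_k$.

The substitution $(h_0,h_1,\dots)\mapsto(h_0,g_1,\dots)$ preserves Haar measure. If two sequences $h,h'$ give the same $g_k$, then $h_kh_k'^{-1}=a^{-k}h_0h_0'^{-1}a^k$. So the $g_k$ confine $h_0$ to a translate of $B_{4r}\cap a^NB_{4r}a^{-N}$, which has volume $O(e^{-2dtN})$. The density of $(g_1,\dots,g_{N-1})$ is therefore
$$O\big(e^{-2dtN}\mathrm{vol}(\Omega)^{-N}\big)=e^{O(N)}.$$

Let $K$ be $\mathrm{SO}_2$ or $\mathrm{SU}_2$. We have shown that the law of $(y_k)$ is at most $C^N$ times the law of the stationary Markov chain in which the $g_k$ are independent and uniform in $KB_{4r}K$.

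Let $M$ be the transition operator of this chain. Then $M^2$ is a product of contractions, one of which is the average over $KaK$. On functions of mean zero, the norm $\theta_t$ of that average tends to $0$ as $t\to\infty$, by the spectral gap and the decay of spherical functions.

Let $E=\{|A_tf|>\eta\}$ and $\theta=m(E)+\theta_t$. By the ergodic theorem, $\theta\to0$ as $t\to\infty$. For $n\ge2$ we have $\|1_EM^n1_E\|\le\theta$ as an operator on $L^2$. So the chain lies in $E$ at $\ell$ prescribed times of equal parity with probability at most $\theta^\ell$.

If $|A_{Nt}f(x)|>3\eta$, then by (3) at least $\eta N$ of the $y_k$ lie in $E$. At least half of these have indices of equal parity. This has probability at most $C^N2^N\theta^{\eta N/2}$, which is at most $e^{-N}$ for large $t$. ∎

*Proof of Proposition 5.* Put $\delta=D^{-1/4}$. Let $\rho$ be the density of $xg$, where $x$ has law $\nu$ and $g$ is independent and uniform in $B_\delta$. We claim that
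$$\|\rho\|_2\le D^{o(1)}.\tag{4}$$

Let $\hat\nu$ be the lift of $\nu$ to $G$, so that $\rho(\Gamma y)=\hat\nu(yB_\delta)/\mathrm{vol}(B_\delta)$. Let $n(\Gamma y)$ be the number of $w'$ for which $C_{w'}$ meets $yB_{4\delta}$. Each such intersection has $\sigma_{w'}$-measure $O(\delta^d)$. Hence
$$\|\rho\|_2^2\ll\delta^{-3d}\int\hat\nu(yB_{4\delta})\,d\nu\ll\delta^{-2d}c_D\Big(1+c_D\int(n-1)\,d\sigma_D\Big).\tag{5}$$

Suppose that $y\in C_w$ and that $C_{w'}$ meets $yB_{4\delta}$, with $w'\ne w$. Write
$$y^{-1}w'y=\sqrt D\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad \alpha^2+\beta\gamma=1 .$$
Then $\alpha-1,\beta,\gamma=O(\delta)$, so $|\alpha-1|\asymp|\beta\gamma|\ll\delta^2$. Thus $\tau=\mathrm{tr}(ww')=2D\alpha$ lies within $O(\sqrt D)$ of $2D$, and takes $O(D^{d/2})$ values.

Also $\tau\ne2D$. Otherwise $\alpha=1$ and $\beta\gamma=0$, so the non-zero matrix $w-w'\in M_2(F)$ kills an eigenline of $w$. But these lines are not defined over $F$. By Lemma 6, at most $D^{d/2+o(1)}$ classes of pairs $(w,w')$ occur.

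Since $|\tau-2D|\ge1$, we have $|\beta\gamma|\gg1/D$. Replacing $y$ by $ya(t)$ changes $(\beta,\gamma)$ to $(t^{-2}\beta,t^2\gamma)$. So for a given pair, the admissible $y\in C_w$ have measure $O(\log D)$. Unfolding gives $\int(n-1)\,d\sigma_D\le D^{d/2+o(1)}$. With (5), this proves (4).

Now fix $f$ and $\eta$, take $t$ from Lemma 7, and put $N=\lfloor(\log D)/(16t)\rfloor$. Since $e^{2Nt}\delta\to0$, we have $A_{Nt}f(xg)=A_{Nt}f(x)+o(1)$ uniformly for $x\in X$ and $g\in B_\delta$. By invariance of $\nu$ and Cauchy–Schwarz,
$$|\nu(f)|=\Big|\int\rho\,A_{Nt}f\,dm\Big|+o(1)\le3\eta+\|\rho\|_2\,e^{-N/2}+o(1)=3\eta+o(1).$$
As $\eta$ is arbitrary, $\nu\to m$. ∎

## 7. Proof of Proposition 4

**Lemma 8.**

1. *At most $D^{o(1)}$ classes in $\mathcal J_D$ have given isometry types of both $L$ and $L^\perp$. The same bound holds for a given isometry type of $\Lambda_L$.*
2. *$|\mathcal J_D|\ge D^{1-o(1)}/R$.*
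3. *The number of classes in $\mathcal J_D$ isometric to a given oriented lattice $A$ depends only on the genus of $A$.*

*Proof.* (1) Apply (F4) to $L\oplus L^\perp\subset V$ and to $\mathbb Z[i]w_L\oplus\Lambda_L\subset W$. The discriminant modules are isomorphic to $\mathcal O/D$. Two anti-isometries differ by a square root of $1$ modulo $D$, so there are at most $D^{o(1)}$ of them.

Planes with the same gluing data are equivalent under $\mathrm O(V)$, up to orientation. Klein vectors with the same gluing data are equivalent under $\mathrm O(W)$. The image of $\Gamma_1$ has finite index in both groups, since isogenies preserve arithmeticity. This proves (1).

(2) Fix $L\in\mathcal P_D$. Lattices in one genus have isometric discriminant forms. So by (F4), any lattice in the genus of $L$ and any lattice in the genus of $L^\perp$ glue to a copy of $V$. Now apply (F3).

(3) Since $D>3$ is square-free, $\mathrm{SO}(A)=\{\pm1\}$. By (F4), the $\mathrm O(V)$-orbits of planes isometric to $A$ correspond to the isomorphism classes of pairs $(A',\pm\psi)$. Here $A'$ has signature $(1,1)$ and $\psi:A^*/A\to A'^*/A'$ is an anti-isometry. The stabilizer of the plane is
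$$S=\{\varepsilon\oplus s:\varepsilon=\pm1,\ s\in \mathrm O(A'),\ s\psi=\varepsilon\psi\}.$$

The image $\bar\Gamma$ of $\Gamma_1$ in $\mathrm O(V)$ is the normal subgroup of elements with trivial determinant and spinor norm. So the orbit splits into $[\mathrm O(V):\bar\Gamma]/[S:S\cap\bar\Gamma]$ classes in $\mathcal J_D$.

The map $-1$ on $A$ has spinor norm $D$. Hence the determinant and spinor norm of $\varepsilon\oplus s$ depend only on $\varepsilon$, $s$ and $D$. The whole count therefore depends only on the discriminant form of $A$. ∎

**The geodesic factors.** Let $j\in\{1,3,4\}$. The measure $\nu_{D,j}$ is $T$-invariant by (2). We check that it lives on the support of $\sigma_D$.

For $j=1$ this holds because $-iw_L\in\mathcal W_D$. For $j=3,4$, write $x_j=\Gamma h$. The Gram matrix of $L^\perp$ or $\Lambda_L$ is integral and equals $\pm\sqrt D\,h\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)h^{\mathsf T}$. Multiplying it on the right by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ shows that $\sqrt D\,h\Delta h^{-1}$ is integral, as required.

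Each $T$-orbit in the support of $\sigma_D$ has $\sigma_D$-mass $\gg R$. Indeed, if $g\in C_w$ and $ga(t)g^{-1}\in\Gamma$, then this matrix lies in $F[w]$, so $t$ is a unit of $F(\sqrt D)$. Thus $|t|^2$ is a unit of $\mathbb Q(\sqrt D)$. The $t$ with $|t|=1$ are roots of unity of degree at most $4$, so there are $O(1)$ of them.

The $T$-orbits of $x_3$ and $x_4$ determine the isometry types of $L^\perp$ and $\Lambda_L$. By Lemma 8(1) and (F3), the number of classes in $\mathcal J_D$ over a given $T$-orbit is at most
$$1\quad(j=1),\qquad D^{1/2+o(1)}\quad(j=3),\qquad D^{o(1)}\quad(j=4).$$
Dividing by $|\mathcal J_D|R\ge D^{1-o(1)}$ gives $\nu_{D,j}\le D^{-d/2+o(1)}\sigma_D$ in all three cases. So Proposition 5 applies.

**The CM factor.** By Lemma 8(3), $\nu_{D,2}$ is a convex combination of uniform measures $\upsilon_{\mathfrak g}$ on genera $\mathfrak g$ of primitive forms of discriminant $-D$ or $-4D$. Fact (F5) covers all of these except discriminant $-4D$ with $D\equiv3\pmod4$.

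In that case the map $\mathrm{Cl}(-4D)\to\mathrm{Cl}(-D)$ is onto. Its kernel has order $3$ if $2$ is inert and order $1$ if $2=\mathfrak p\bar{\mathfrak p}$ splits. So each genus is the full preimage of a genus $\mathfrak g$ of discriminant $-D$.

In the inert case, the three index-two sublattices of an ideal $\mathfrak a$ represent its three preimages. In the split case they represent its one preimage, $\mathfrak{ap}$ and $\mathfrak a\bar{\mathfrak p}$. Let $\mathsf T_2$ be the Hecke operator averaging over these sublattices. The uniform measure on the preimage of $\mathfrak g$ is then
$$\mathsf T_2\upsilon_{\mathfrak g}\qquad\text{or}\qquad 3\mathsf T_2\upsilon_{\mathfrak g}-\upsilon_{\mathfrak{gp}}-\upsilon_{\mathfrak g\bar{\mathfrak p}}.$$
Since $\mathsf T_2$ preserves $C_c(Y)$ and the uniform measure, both expressions equidistribute by (F5). This proves Proposition 4 and completes the proof of Theorem 1. ∎
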